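\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Dense random flag complexes}\\ \textbf{and their regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in characteristic zero the Castelnuovo--Mumford regularity of almost every graph equals its induced matching number. This holds for every fixed edge probability, and shows that the regularity is concentrated on two explicit values. We also find the exact top degree of rational homology of a dense random flag complex. The main tool is a vanishing theorem for random induced subcomplexes, which assumes a spectral gap only on small sets of vertices.
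\end{abstract}

\section{Introduction}

Flag complexes connect graph theory, topology and commutative algebra. The cliques of a graph form a simplicial complex, the complex determines a quadratic monomial ideal, and Hochster's formula \cite{Ho77} expresses the syzygies of the ideal through the homology of induced subcomplexes. The Castelnuovo--Mumford regularity records the highest degree in which such homology occurs. It is one of the most studied invariants in this correspondence, see for instance \cite{KM06,HV08,Wo14,BC18}.

The simplest source of homology is an induced octahedral sphere, that is, an induced matching in the complementary graph. This gives Katzman's lower bound on the regularity \cite{Kat06}. The bound is attained when the complementary graph is chordal or weakly chordal \cite{HV08,Wo14}. It is strict for the pentagon, and the complexes of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03} show that no function of the induced matching number bounds the regularity from above. One is thus led to ask what happens for a typical graph.

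The topology of random flag complexes was first studied by Kahle \cite{Kah09,Kah14}. Erman and Yang investigated their syzygies and asked for sharper estimates on the regularity \cite[Question 5.3]{EY18}. For edge probability $p=n^{-\alpha}$ with $1/(d+1)<\alpha<1/d$, Dochtermann and Newman \cite{DN21} showed that the regularity is $d+1$, by extending a collapsibility theorem of Malen \cite{Ma19}. Near the threshold $p=n^{-1/d}$, Newman \cite{Ne21} found a range in which the homology in degree $d$ is generated by octahedra. In all of these results the dimension of the complex is bounded. Other regimes were considered by Banerjee and Yogeshwaran \cite{BY20}, for sparse complementary graphs, and by Engstr\"om and Orlich \cite{EO21}, for graphs in which a prescribed graded Betti number vanishes.

These works leave open the case of constant $p$, which includes the uniform distribution on graphs. Here the elementary bounds on the regularity are the induced matching number of the complement, about $\log_{1/p}n$, and the clique number, about $2\log_{1/p}n$. In this paper we show that in characteristic zero the lower bound is the exact answer, with no error term.

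\subsection{The model}

Let $G$ be a graph on $V=\{1,\ldots,n\}$ and let $X$ be its \emph{flag complex}, whose faces are the cliques of $G$. Fix a field $\Bbbk$ of characteristic zero. The Stanley--Reisner ideal $I$ of $X$ is generated by the monomials $x_vx_w$ such that $vw$ is a non-edge of $G$, so it is the edge ideal of the complement of $G$. We write $\reg(X)$ for the regularity of $\Bbbk[x_1,\ldots,x_n]/I$. By Hochster's formula,
\[
\reg(X)=\max\big\{k:\ \Ht_{k-1}(X[S];\Bbbk)\neq0\text{ for some }S\subset V\big\},
\]
where $X[S]$ is the subcomplex induced on $S$. The reader may take this as the definition. The same quantity is known as the Leray number of $X$.

The \emph{octahedron} $O_k$ is the complete graph on $2k$ vertices with a perfect matching removed. Its flag complex is a sphere of dimension $k-1$. Let $\nu(X)$ be the largest $k$ such that $G$ contains an induced copy of $O_k$. This is the induced matching number of the complement of $G$, and $\reg(X)\geq\nu(X)$.

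Throughout the paper $0<p<1$ is fixed and $X(n,p)$ is the flag complex of the Erd\H{o}s--R\'enyi graph $G(n,p)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$.

\subsection{Main results}

Our first result determines the regularity. Put
\[
\kappa_n=\log_{1/p}n-\frac12\log_{1/p}\log_{1/p}n+\frac12\log_{1/p}\frac{e(1-p)}{2}+1.
\]

\begin{thm}\label{thm:reg}
Let $X\sim X(n,p)$. Then w.h.p.
\[
\reg(X)=\nu(X).
\]
Moreover, for every $\eps>0$, w.h.p. $\lfloor\kappa_n-\eps\rfloor\leq\reg(X)\leq\lfloor\kappa_n+\eps\rfloor$.
\end{thm}

For $p=1/2$ this says that Katzman's bound is an equality for almost every graph. The behavior of $\nu(X)$ itself is known: it was located up to a bounded error by El Maftouhi and Marquez Gordones \cite{EM94}, and Clark \cite{Cl01} proved that it is concentrated on two values. What is new in Theorem \ref{thm:reg} is the matching upper bound on the regularity.

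Next, we show that the maximum in Hochster's formula is attained by the whole complex.

\begin{thm}\label{thm:top}
Let $X\sim X(n,p)$. Then w.h.p. the largest $i$ for which $\Ht_i(X;\Bbbk)\neq0$ is $\nu(X)-1$.
\end{thm}

When $k=\kappa_n+O(1)$, a typical clique of size $k-1$ lies in order $\sqrt k$ cliques of size $k$. A typical clique of size $k$ therefore has no free face, in contrast with the setting of the collapsing arguments mentioned above. We replace collapsibility by the following structure theorem.

\begin{thm}\label{thm:small}
Fix $0<\zeta<1$ and $\eps>0$, and let $k=k(n)$ satisfy
\begin{equation}\label{eq:range}
1\leq np^k\leq k^{\zeta}.
\end{equation}
Then w.h.p. the following holds for $X\sim X(n,p)$ and for the link of every face of $X$: the homology over $\Bbbk$ in degree $k-1$ is spanned by cycles with at most $(2+\eps)k$ vertices.
\end{thm}

The proof rests on a general statement about simplicial complexes, which we give here informally (see Theorem \ref{thm:sampling} for the precise version).

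\begin{thm*}
Suppose that, in a given degree, the Laplacian of a complex has norm at most $\Lambda$, and that on every set of at most $m$ vertices its least eigenvalue is at least $\lambda$. Keep each vertex independently with probability $\theta\ll\lambda/\Lambda$. Then the expected Betti number of the resulting complex, divided by its expected number of faces, decays exponentially in $m$.
\end{thm*}

To apply it, we realize $X(n,p)$ as a random induced subcomplex of a larger random flag complex. It then suffices to find a spectral gap on sets of $o(k^2)$ vertices. Such a gap fails inside sets of about $2k$ vertices which are almost cliques. We prove that these sets are the only obstruction, and remove them by passing to relative homology.

\begin{rem}
The argument is spectral, and we make no claim in positive characteristic. The graded Betti numbers of random flag complexes are known to depend on the characteristic \cite{BEY20}.
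\end{rem}

\subsection{Structure of the paper}

Section \ref{sec:notation} contains the notation for flag complexes and relative Laplacians. The vanishing theorem for random induced subcomplexes is proved in Section \ref{sec:sampling}.

Section \ref{sec:ambient} introduces the larger random graph and lists the three properties of it that we need. In Section \ref{sec:gap} we deduce the spectral gap on small sets.

Theorems \ref{thm:reg}, \ref{thm:top} and \ref{thm:small} are proved in Section \ref{sec:proofs}. The statements labeled as claims are more routine, and their proofs are given in the appendix.

\section{Notation and basic facts}\label{sec:notation}

Since $\Bbbk$ has characteristic zero, we may and do take real coefficients. Constants in the asymptotic notation may depend on the fixed parameters $p,\zeta,\eps$. For a function $f$ on vertices we write $f(T)=\sum_{v\in T}f(v)$.

\subsection{Flag complexes}

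We write $v\sim w$ for adjacent vertices and $v\nsim w$ for \emph{distinct} non-adjacent vertices. Sums over $v\sim w$ or $v\nsim w$ run over ordered pairs. Let $\Nb(v)=\{w:w\nsim v\}$. For $T\subset V$, let $N(T)$ be the set of vertices adjacent to all of $T$, with $N(\emptyset)=V$. The link of a clique $\rho$ is $X[N(\rho)]$. As usual $\Ht_{-1}(X[\emptyset])\neq0$.

For $v\in S$ we have the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\Ht_i(X[S\cap N(v)])\to\Ht_i(X[S\setminus v])\to\Ht_i(X[S])\to\Ht_{i-1}(X[S\cap N(v)]).
\end{equation}
A standard consequence is that the regularity is detected by links, see \cite{KM06}.

\begin{claim}\label{claim:links}
If $\Ht_i(X[S])\neq0$ for some $S\subset V$, then $\Ht_i(X[N(\rho)])\neq0$ for some, possibly empty, clique $\rho$.
\end{claim}

\begin{defn}
A set $S\subset V$ is \emph{$k$-minimal} if $\Ht_{k-1}(X[S])\neq0$ and no proper subset of $S$ has this property.
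\end{defn}

Minimal sets were used in \cite{Kah09}, and are closely related to the prime graphs of \cite{BC18}. The lower bound on their size in the next claim appears in \cite{Kah09}.

\begin{claim}\label{claim:minimal}
If $\reg(X)\geq k\geq0$, then there is a $k$-minimal set. Every $k$-minimal set $S$ has $2k+j$ vertices for some $j\geq0$, and
\begin{enumerate}
\item each vertex of $S$ has at most $j+1$ non-neighbors in $S$;
\item $\nu(X[S])\geq k-j$.
\end{enumerate}
\end{claim}

\subsection{Relative Laplacians}

Let $D\subset Y$ be simplicial complexes on a finite set $V$. A face of $Y$ which is not in $D$ is called a \emph{cell} of the pair $(Y,D)$. We order $V$ and identify each subset of $V$ with the corresponding monomial in the exterior algebra of $\mathbb R^V$. These monomials are declared to be orthonormal. Let $\Omega_j(Y,D)$ be the span of the cells of size $j$. Note that the index is the number of vertices and not the dimension.

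Let $\delta_v:\Omega_j\to\Omega_{j+1}$ be exterior multiplication by $v$ followed by orthogonal projection, and let $\partial_v$ be its adjoint. Then $\partial=\sum_v\partial_v$ and $\delta=\sum_v\delta_v$ are the relative boundary and coboundary operators. The quadratic form of the Laplacian is the \emph{energy}
\[
\En(z)=\|\partial z\|^2+\|\delta z\|^2,
\]
and $z$ is \emph{harmonic} if $\En(z)=0$. By the discrete Hodge theorem \cite{Eck44}, for $k\geq2$ the harmonic elements of $\Omega_k(Y,D)$ form a space isomorphic to $H_{k-1}(Y,D)$. For $M\subset V$, the boundary operator of the induced pair $(Y[M],D[M])$ is the restriction of that of $(Y,D)$.

Assume now that $Y$ is a flag complex, and let $z\in\Omega_k(Y,D)$. Write $z(\sigma)=\langle z,\sigma\rangle$ and $z(v\tau)=\langle z,v\wedge\tau\rangle$. The definitions give
\begin{equation}\label{eq:diag}
\|\partial_vz\|^2=\sum_{\sigma\ni v,\ \sigma\setminus v\notin D}z(\sigma)^2,\qquad
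\|\delta_vz\|^2=\sum_{\sigma:\,v\in N(\sigma)}z(\sigma)^2,
\end{equation}
and for $v\neq w$
\begin{equation}\label{eq:offdiag}
\langle\partial_vz,\partial_wz\rangle=\sum_{\tau\notin D}z(v\tau)z(w\tau),\qquad
\langle\delta_vz,\delta_wz\rangle=-\one_{v\sim w}\sum_{\tau}z(v\tau)z(w\tau),
\end{equation}
where $\tau$ runs over cliques of size $k-1$. Away from $D$, the two expressions in \eqref{eq:offdiag} cancel when $v\sim w$. This is the familiar cancellation in the combinatorial Bochner formula, see \cite{Fo03,ABM05}. Define
\[
\Gamma_z(v,w)=\langle\partial_vz,\partial_wz\rangle+\langle\delta_vz,\delta_wz\rangle,\qquad r_z(v)=\sum_w\Gamma_z(v,w).
\]
The sum of all the entries of $\Gamma_z$ is $\En(z)$.

\begin{claim}\label{claim:gram}
If $\|z\|=1$, then the eigenvalues of $\Gamma_z$ lie in $[0,1]$, and $\sum_vr_z(v)^2\leq\En(z)$.
\end{claim}

\section{Random induced subcomplexes}\label{sec:sampling}

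In this section the complexes are deterministic and need not be flag.

\begin{thm}\label{thm:sampling}
Let $D\subset Y$ be complexes on a finite set $V$, and let $2\leq k\leq m$ and $\lambda,\Lambda>0$. Assume that
\begin{enumerate}
\item the boundary operator of $(Y,D)$ has norm at most $\sqrt\Lambda$ on $\Omega_k$ and on $\Omega_{k+1}$;
\item for every $M\subset V$ with $|M|\leq m$, the energy of the pair $(Y[M],D[M])$ satisfies $\En(z)\geq\lambda\|z\|^2$ on $\Omega_k(Y[M],D[M])$.
\end{enumerate}
Let $W$ contain each vertex independently with probability $\theta\in(0,1)$, and suppose that $q:=\frac{\theta\Lambda}{(1-\theta)\lambda}\leq\frac12$. Then
\[
\E\dim H_{k-1}(Y[W],D[W])\leq(2q)^{m-k+1}\,\theta^k\dim\Omega_k(Y,D).
\]
\end{thm}

The proof expands a random harmonic chain in the $\theta$-biased Fourier basis (see \cite{OD14}). Harmonicity links each level of the expansion to its two neighbors, and this forces exponential decay towards the lowest level, as in the estimate of Combes and Thomas \cite{CT73}.

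\begin{proof}
Let $\mathcal H_j$ be the space of functions $F$ that assign to each $W\subset V$ an element $F(W)\in\Omega_j(Y[W],D[W])$, with $\|F\|^2=\E\|F(W)\|^2$. Applying the boundary and coboundary operators of $(Y[W],D[W])$ for each $W$ defines mutually adjoint operators $\widehat\partial$ and $\widehat\delta$.

Put $x_v=\one_{v\in W}$ and $\chi_v=(x_v-\theta)/\sqrt{\theta(1-\theta)}$. The coefficient of a cell $\sigma$ in $F$ is $\prod_{v\in\sigma}x_v$ times an arbitrary function of the other variables. Hence $\mathcal H_j$ has the orthonormal basis
\[
e_{\sigma,S}=\Big(\prod_{v\in\sigma}\frac{x_v}{\sqrt\theta}\Big)\Big(\prod_{v\in S}\chi_v\Big)\,\sigma,
\]
where $\sigma$ is a cell of size $j$ and $S\subset V\setminus\sigma$. Since $x_v/\sqrt\theta=\sqrt{1-\theta}\,\chi_v+\sqrt\theta$, we have
\[
\widehat\partial=\sqrt{1-\theta}\,\partial'+\sqrt\theta\,\partial'',\qquad
\partial'e_{\sigma,S}=\sum_v\pm e_{\sigma\setminus v,\,S\cup v},\qquad
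\partial''e_{\sigma,S}=\sum_v\pm e_{\sigma\setminus v,\,S}.
\]
The sums are over $v\in\sigma$ with $\sigma\setminus v\notin D$, and the signs are those of $\partial\sigma$. The operator $\partial'$ preserves the set $M=\sigma\cup S$, and for fixed $M$ it is the boundary operator of the pair induced on $M$. The operator $\partial''$ preserves $S$, and for fixed $S$ it is the boundary operator of the pair induced on $V\setminus S$. In particular its norm on $\mathcal H_k$ and on $\mathcal H_{k+1}$ is at most $\sqrt\Lambda$.

Let $P_W$ be the orthogonal projection of $\Omega_k(Y,D)$ onto the harmonic subspace of $\Omega_k(Y[W],D[W])$. Fix a cell $\sigma_0$ of size $k$ and let $F(W)=P_W\sigma_0$, so that $\widehat\partial F=0$ and $\widehat\delta F=0$. Let $F_t$ be the part of $F$ spanned by the $e_{\sigma,S}$ with $|\sigma\cup S|=t$, and let $y_t=\|F_t\|^2$. Comparing components gives
\[
\sqrt{1-\theta}\,\partial'F_t=-\sqrt\theta\,\partial''F_{t+1},\qquad
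\sqrt{1-\theta}\,(\partial')^*F_t=-\sqrt\theta\,(\partial'')^*F_{t-1}.
\]
For $k\leq t\leq m$, assumption (2), summed over all sets $M$ of size $t$, yields
\[
\lambda y_t\leq\|\partial'F_t\|^2+\|(\partial')^*F_t\|^2\leq\frac{\theta\Lambda}{1-\theta}(y_{t+1}+y_{t-1}).
\]
Thus $y_t\leq q(y_{t+1}+y_{t-1})$. If $y_{t-1}\leq2qy_t$, then $y_t\leq qy_{t+1}/(1-2q^2)\leq2qy_{t+1}$. As $y_{k-1}=0$, induction gives
\[
y_k\leq(2q)^{m-k+1}y_{m+1}\leq(2q)^{m-k+1}\|F\|^2.
\]
On the other hand,
\[
\|F\|^2=\E\langle P_W\sigma_0,\sigma_0\rangle=\theta^{k/2}\langle F,e_{\sigma_0,\emptyset}\rangle\leq\sqrt{\theta^ky_k}.
\]
The last two inequalities show that $\E\langle P_W\sigma_0,\sigma_0\rangle\leq\theta^k(2q)^{m-k+1}$. Summing over $\sigma_0$ bounds the expected trace of $P_W$, which is the expected dimension of the homology.
\end{proof}

\section{The ambient graph}\label{sec:ambient}

Let $k$ satisfy \eqref{eq:range} and put $n_*=k^7n$. Then
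\[
n_*=p^{-(1+o(1))k},\qquad n_*p^k\geq k^7.
\]
Let $G_*\sim G(n_*,p)$, with vertex set $V_*$ and flag complex $X_*$. Fix $\eps>0$, sufficiently small in terms of $p$.

\begin{defn}
A \emph{near-clique} is a set of exactly $s_0=\lceil(2-\eps)k\rceil$ vertices, each of which has at most $\sqrt k$ non-neighbors in the set.
\end{defn}

\begin{prop}\label{prop:ambient}
There are constants $c_0,C_0>0$ such that w.h.p. $G_*$ has the following properties.
\begin{enumerate}
\item[\textup{(P1)}] If $T\subset T'\subset V_*$ and $|T|\geq C_0k$, then at least $c_0|T||T'|$ pairs $(v,w)\in T\times T'$ satisfy $v\nsim w$.
\item[\textup{(P2)}] There is a family of subsets of $V_*$, called \emph{clusters}, such that every near-clique lies in a cluster, every cluster has at most $(2+4\eps)k$ vertices, and distinct clusters share at most $k/2$ vertices.
\item[\textup{(P3)}] The boundary operator of $X_*$ has squared norm at most $C_0n_*p^k$ on $\Omega_k$ and on $\Omega_{k+1}$.
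\end{enumerate}
\end{prop}

\begin{proof}
(P1) At least $|T||T'|/4$ unordered pairs in $T'$ meet $T$. By Chernoff's bound, the probability that fewer than $(1-p)|T||T'|/8$ of them are non-edges is at most $\exp(-(1-p)|T||T'|/32)$. There are at most $(2n_*)^t=e^{O(kt)}$ choices of $(T,T')$ with $|T'|=t$. The union bound therefore applies when $C_0$ is large.

\medskip
(P2) Put $\psi(x)=x-x^2/2$. A near-clique has $O(k^{3/2})$ non-edges, which can be placed in $e^{o(k^2)}$ ways. Hence the expected number of near-cliques, and the expected number of pairs of near-cliques with $xk$ common vertices, are respectively at most
\[
p^{-(\psi(2-\eps)+o(1))k^2}\qquad\text{and}\qquad p^{-(2\psi(2-\eps)-\psi(x)+o(1))k^2}.
\]
We have $\psi(2-\eps)\leq\eps$, while $\psi\geq5\eps/2$ on $[5\eps,2-5\eps]$. Thus w.h.p. any two near-cliques share either fewer than $5\eps k$ or more than $(2-5\eps)k$ vertices. Call them \emph{close} in the second case. A near-clique has at most $4\eps k+1$ vertices outside any near-clique close to it, so the dichotomy makes closeness an equivalence relation. Define the clusters to be the unions of its classes.

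Let $S$ be a near-clique. Every vertex in the union of its class has at most $4\eps k+1+\sqrt k\leq5\eps k$ non-neighbors in $S$. For a fixed set $S$ of size $s_0$, the vertices outside $S$ have this property independently of each other and of the graph on $S$. Each has it with probability at most
\[
\binom{s_0}{\lfloor5\eps k\rfloor}p^{s_0-5\eps k}\leq p^{1.6k},
\]
as $\eps$ is small. The expected number of near-cliques with at least $4\eps k$ such outside vertices is therefore at most
\[
p^{-(\eps+o(1))k^2}\big(n_*p^{1.6k}\big)^{4\eps k}=o(1).
\]
So w.h.p. each cluster consists of a near-clique from its class and at most $4\eps k$ further vertices. Its size is at most $(2+4\eps)k$, and two clusters share at most $13\eps k\leq k/2$ vertices.

\medskip
(P3) We localize to links, as in Garland's method \cite{Ga73}. There are $e^{O(k^2)}$ sets $T$ with $k-2\leq|T|\leq k+1$. Since $n_*p^k\geq k^7$, Chernoff's bound shows that each of them satisfies
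\[
|N(T)|=(1+O(k^{-2}))\,n_*p^{|T|}
\]
except with probability $e^{-\Omega(k^3)}$. We may thus assume that all of them do.

Let $j\in\{k-1,k\}$ and let $\tau$ be a clique of size $j-1$. Let $A_\tau$ be the adjacency matrix of the graph induced on $N(\tau)$, let $d=|N(\tau)|$, and let $J$ be the all-ones matrix. In this graph the degrees are $pd+O(d/k^2)$ and the codegrees are $p^2d+O(d/k^2)$. So the off-diagonal entries of $(A_\tau-pJ)^2$ are $O(d/k^2)$, and its diagonal entries are at most $d$. Bounding the norm by the absolute row sums gives $\|A_\tau-pJ\|=O(d/k)$. As $J$ is positive semidefinite, the least eigenvalue of $A_\tau$ is at least $-O(n_*p^k/k)$.

For $z\in\Omega_j(X_*,\emptyset)$, formulas \eqref{eq:diag} and \eqref{eq:offdiag} give
\[
\|\delta z\|^2=\sum_\sigma|N(\sigma)|\,z(\sigma)^2-\sum_\tau\sum_{v,w\in N(\tau)}A_\tau(v,w)\,z(v\tau)z(w\tau).
\]
Since $\sum_\tau\sum_vz(v\tau)^2=j\|z\|^2$, the right-hand side is at most $O(n_*p^k)\|z\|^2$. Taking adjoints proves (P3).
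\end{proof}

We will also need a weighted form of (P1).

\begin{claim}\label{claim:weighted}
If (P1) holds, then every $a:V_*\to[0,\infty)$ satisfies
\[
\Big(\sum_va(v)\Big)^2\leq C_1\Big(\sum_{v\nsim w}a(v)a(w)+k\sum_va(v)^2\Big),
\]
where $C_1$ depends only on $c_0$ and $C_0$.
\end{claim}

\section{The spectral gap on small sets}\label{sec:gap}

Let $G_*$ be any graph satisfying (P1) and (P2). Let $D\subset X_*$ consist of the cliques that are contained in a cluster, and put
\[
m=\big\lfloor k^2/\sqrt{\log k}\big\rfloor.
\]
This section proves the following deterministic statement.

\begin{prop}\label{prop:gap}
There is $\gamma>0$, depending only on $c_0,C_0,\eps$, such that for all large $k$ and all $M\subset V_*$ with $|M|\leq m$, the energy of the pair $(X_*[M],D[M])$ satisfies $\En(z)\geq\gamma k\|z\|^2$ on $\Omega_k$.
\end{prop}

For comparison, in a flag complex on a vertex set $M$ the least eigenvalue on $\Omega_k$ is at least $2k-|M|$, see \cite{Le20}. Our sets are much larger than $2k$. We will show that a chain of low energy can be modified so that almost all the vertices of its cells lie in one set $Q$ with very few non-edges. The count behind the bound $2k-|M|$ then applies inside $Q$.

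We argue by contradiction. Assume that there is a sequence of examples, with $k\to\infty$, and unit vectors $z_0\in\Omega_k(X_*[M],D[M])$ with $\En(z_0)=o(k)$. All asymptotic notation in this section refers to this sequence, and a \emph{cell} means a cell of size $k$ of the pair $(X_*[M],D[M])$. For a unit vector $z$ and a function $h$ on cells, write
\[
\pi_z(v)=\sum_{\sigma\ni v}z(\sigma)^2,\qquad U_z=\{v:\pi_z(v)>0\},\qquad\langle h\rangle_z=\sum_\sigma h(\sigma)z(\sigma)^2.
\]
Note that $\pi_z(M)=k$.

\subsection{Separating the clusters}

\begin{lem}\label{lem:separate}
We may assume that there is a set $K_0$ such that every cell $\sigma$ in the support of $z_0$ satisfies
\begin{equation}\label{eq:K0}
|\sigma\setminus K_0|\leq\sqrt m,\qquad\text{and}\qquad\sigma\setminus v\notin D\ \text{ for all }v\in\sigma\cap K_0.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell=\lfloor\sqrt m\rfloor=o(k)$. Call $|\sigma\setminus K|$ the distance from the cell $\sigma$ to the cluster $K$; it is at least one. By (P2), each cell is within distance $\ell+1$ of at most one cluster. In particular, $\sigma\setminus v\in D$ for at most one $v\in\sigma$.

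Consider the matrix of the form $\En$ in the basis of cells. By \eqref{eq:diag} and \eqref{eq:offdiag}, its off-diagonal entries are $0$ or $\pm1$. A nonzero one joins cells $\tau\cup v$ and $\tau\cup w$ with $v\nsim w$ or $\tau\in D$. Given the first cell and $w$, each of these two alternatives determines $v$. So every row has at most $2m$ nonzero off-diagonal entries, and the off-diagonal terms of $\En(z_0)$ have total absolute value at most $2m$.

For $1\leq t\leq\ell$, partition the cells as follows. For each cluster, one class consists of the cells within distance $t$ of it. One more class contains the remaining cells. Two cells sharing $k-1$ vertices are separated for at most one value of $t$. Hence for some $t$ the restrictions of $z_0$ to the classes have total energy at most $\En(z_0)+2m/\ell=o(k)$. Their squared norms add up to one, so one of them still has energy $o(k)$ after normalization. Replace $z_0$ by this vector. If its class belongs to the cluster $K$, take $K_0=K$, and otherwise take $K_0=M$.
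\end{proof}

All vectors constructed below are supported within the support of $z_0$, so \eqref{eq:K0} remains valid for them.

\subsection{Finding the set $Q$}

Restricting a chain to the cells that contain $v$ removes all the non-neighbors of $v$. The next lemma compares this gain with the cost in energy.

\begin{lem}\label{lem:minimizer}
Let $\mathcal F$ be a non-empty family of cells, $h$ a function on cells, and $\Phi$ a nondecreasing function on subsets of $M$. Then
\[
\En(z)+\langle h\rangle_z+\Phi(U_z)
\]
attains its minimum over the unit vectors supported on $\mathcal F$. Every minimizer $z$ satisfies
\[
\pi_z(v)\big[\Phi(U_z)-\Phi(U_z\setminus\Nb(v))\big]\leq2+2|r_z(v)|\qquad\text{for all }v\in M.
\]
\end{lem}

\begin{proof}
The functional is lower semicontinuous, so the minimum is attained. Write $z=z'+z''$, where $z'$ is the restriction of $z$ to the cells containing $v$. By \eqref{eq:diag} and \eqref{eq:offdiag}, the matrix $\Gamma_{z'}+\Gamma_{z''}$ is obtained from $\Gamma_z$ by erasing the off-diagonal entries in the row and the column of $v$. Using Claim \ref{claim:gram},
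\[
\En(z')+\En(z'')=\En(z)+2\Gamma_z(v,v)-2r_z(v)\leq\En(z)+2+2|r_z(v)|.
\]
The cells of $z'$ lie in $U_z\setminus\Nb(v)$, and those of $z''$ lie in $U_z$. Average the values of the functional at the normalizations of $z'$ and $z''$, with weights $\pi_z(v)$ and $1-\pi_z(v)$, omitting a vector if it is zero. The terms involving $h$ average to $\langle h\rangle_z$. The average is at least the value at $z$, which gives the stated inequality.
\end{proof}

We apply the lemma twice. The first application concentrates the chain on $O(k)$ vertices.

\begin{lem}\label{lem:first}
There are a unit vector $z_1$ supported within the support of $z_0$, a partition $U_{z_1}=A\uplus B$ and a set $A_0\subset A\cap K_0$ with the following properties. If
\[
g(w)=|\Nb(w)\cap A_0|\quad(w\in B),\qquad h(\sigma)=|\sigma\setminus A_0|+g(\sigma\cap B),
\]
then
\[
\En(z_1)=o(k),\qquad|A|=O(k),\qquad g(B)=o(k^2),\qquad\langle h\rangle_{z_1}=o(k).
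\]
\end{lem}

\begin{proof}
Let $\eta=(m/k^2)^{1/4}=o(1)$. Let $z_1$ minimize $\En(z)+\eta k\sqrt{|U_z|/m}$ over unit vectors supported within the support of $z_0$. Then $\En(z_1)\leq\En(z_0)+\eta k=o(k)$. We drop the subscript $z_1$ from $\pi,U,r$ and put
\[
u=|U|,\qquad f(v)=|\Nb(v)\cap U|,\qquad b=\frac{\sqrt{mu}}{\eta k}.
\]
Since $\sqrt u-\sqrt{u-f(v)}\geq f(v)/(2\sqrt u)$, Lemma \ref{lem:minimizer} gives
\begin{equation}\label{eq:pointwise}
\pi(v)f(v)\leq4b\,(1+|r(v)|).
\end{equation}
Define
\[
A=\{v\in U:\ f(v)<c_0u\ \text{ or }\ |r(v)|>1\},\qquad A_0=\{v\in A\cap K_0:\ f(v)\leq b/\eta\},
\]
and $B=U\setminus A$. By (P1) with $T'=U$, fewer than $C_0k$ vertices of $U$ have $f(v)<c_0u$. By Claim \ref{claim:gram}, only $o(k)$ vertices have $|r(v)|>1$. Hence $|A|=O(k)$, and by Cauchy--Schwarz $\sum_{v\in A}(1+|r(v)|)=O(k)$.

For $w\in B$, inequality \eqref{eq:pointwise} gives $\pi(w)\leq8b/(c_0u)$, so $\pi(B)=O(b)=O(\eta^3k)$. Summing \eqref{eq:pointwise} over $A$ shows that the vertices of $A$ with $f(v)>b/\eta$ have total $\pi$-weight $O(\eta k)$. Also $\pi(U\setminus K_0)\leq\sqrt m$ by \eqref{eq:K0}. Altogether $\pi(U\setminus A_0)=o(k)$.

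Finally, $g(B)\leq f(A_0)=O(kb/\eta)=O(\eta^2k^2)$, and
\[
\sum_{w\in B}\pi(w)g(w)=O\Big(\frac bu\cdot\frac{kb}{\eta}\Big)=O\Big(\frac{m}{\eta^3k}\Big)=O(\eta k).
\]
Adding $\pi(U\setminus A_0)$ to the last sum gives $\langle h\rangle_{z_1}=o(k)$.
\end{proof}

The second application removes most of the non-edges inside $A$. We keep the notation $A,B,A_0,g,h$.

\begin{lem}\label{lem:second}
There are a unit vector $z_2$ supported within the support of $z_1$, an integer $1\leq s\leq\sqrt k$ and a set $Q\subset A_0\cap U_{z_2}$ such that each vertex of $Q$ has at most $s$ non-neighbors in $A':=A\cap U_{z_2}$, and
\[
\En(z_2)=o(k),\qquad\langle h\rangle_{z_2}=o(k),\qquad s\,\pi_{z_2}(M\setminus Q)=o(k).
\]
\end{lem}

\begin{proof}
Choose integers $\omega\leq\sqrt k$ tending to infinity so slowly that $\omega\langle h\rangle_{z_1}=o(k)$, and let $\alpha=(\log\omega)^{-1/2}$. Let $z_2$ minimize
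\[
\En(z)+\omega\langle h\rangle_z+\alpha|A\cap U_z|
\]
over unit vectors supported within the support of $z_1$. The value at $z_1$ is $o(k)$, so $\En(z_2)=o(k)$ and $\omega\langle h\rangle_{z_2}=o(k)$.

Let $\phi(v)=|\Nb(v)\cap A'|$. By Lemma \ref{lem:minimizer} and Claim \ref{claim:gram},
\[
\sum_{v\in A'}\pi_{z_2}(v)\phi(v)\leq\frac2\alpha\sum_{v\in A'}\big(1+|r_{z_2}(v)|\big)=O(k/\alpha).
\]
Put $\beta_s=\pi_{z_2}(\{v\in A':\phi(v)>s\})$, so that $\sum_{s\geq1}\beta_s=O(k/\alpha)$. Since $\sum_{s\leq\omega}1/s\geq\log\omega$, some $1\leq s\leq\omega$ satisfies
\[
s\beta_s=O\Big(\frac{k}{\alpha\log\omega}\Big)=o(k).
\]
Take $Q=\{v\in A_0\cap A':\phi(v)\leq s\}$. Then $s\,\pi_{z_2}(M\setminus Q)\leq\omega\langle h\rangle_{z_2}+s\beta_s=o(k)$.
\end{proof}

\subsection{Estimating the energy}

For sets of vertices $T,T'$ and a unit vector $z$, put
\[
\Sigma_z(T,T')=\sum_{\substack{v\in T,\ w\in T'\\ v\nsim w}}\ \sum_\tau|z(v\tau)z(w\tau)|.
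\]
In a nonzero term, $v$ is the only non-neighbor of $w$ in the cell $\tau\cup v$. For fixed $w$ this cell therefore determines $v$ and $\tau$. Each cell $\tau\cup w$ occurs in at most $|\Nb(w)\cap T|$ terms. So by Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\Sigma_z(T,\{w\})\leq\sqrt{\pi_z(w)\,|\Nb(w)\cap T|}.
\end{equation}

The set $B$ may be too large for \eqref{eq:CS} to be summed over it directly. We first reveal the intersection of the cell with a random half of $B$. This device resembles the pinning arguments of \cite{Mo08,RT12}.

\begin{lem}\label{lem:pinning}
$\Sigma_{z_2}(Q,B)=o(k)$.
\end{lem}

\begin{proof}
Let $R$ be a uniformly random subset of $B$. Independently, choose a cell $\sigma$ with probability $z_2(\sigma)^2$, and let $\rho=\sigma\cap R$. Let $y$ be the normalized restriction of $z_2$ to the cells whose intersection with $R$ is $\rho$. Then $y^2$ is the conditional law of $\sigma$ given $(R,\rho)$.

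If $v\in Q$ and $w\in B\setminus R$, then $\tau\cup v$ and $\tau\cup w$ have the same intersection with $R$. Each $w\in B$ avoids $R$ with probability $1/2$. Together with \eqref{eq:CS} and $Q\subset A_0$, this gives
\[
\Sigma_{z_2}(Q,B)=2\,\E\,\Sigma_y(Q,B\setminus R)\leq2\,\E\sum_wa(w),
\]
where $a(w)=\sqrt{\pi_y(w)g(w)}$ on $B\setminus R$ and $a=0$ elsewhere. We estimate the two terms in Claim \ref{claim:weighted}. First,
\[
\E\sum_wa(w)^2\leq\sum_{w\in B}\pi_{z_2}(w)g(w)\leq\langle h\rangle_{z_2}.
\]
Next, $a(w)>0$ implies $w\in N(\rho)$. Using $2a(w)a(w')\leq g(w)\pi_y(w')+g(w')\pi_y(w)$ on the support of $a$, we get
\[
\E\sum_{w\nsim w'}a(w)a(w')\leq\sum_{w\in B}g(w)\,\E\Big[\one_{w\in N(\rho)}\,\big|\sigma\cap B\cap\Nb(w)\big|\Big].
\]
Given $\sigma$, let $d=|\sigma\cap B\cap\Nb(w)|$. The event $w\in N(\rho)$ requires these $d$ vertices to avoid $R$, so it has probability at most $2^{-d}$. As $d2^{-d}\leq1$, the last sum is at most $g(B)$. Claim \ref{claim:weighted} and Jensen's inequality now give
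\[
\Sigma_{z_2}(Q,B)\leq2\sqrt{C_1\big(g(B)+k\langle h\rangle_{z_2}\big)}=o(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Write $z=z_2$ and drop the subscript $z$. Let $v\in Q$. Since $Q\subset K_0$, property \eqref{eq:K0} shows that $\tau\notin D$ whenever $z(v\tau)\neq0$. By \eqref{eq:diag} and \eqref{eq:offdiag}, we have $\Gamma(v,v)\geq\pi(v)$ and
\[
\Gamma(v,w)=\one_{v\nsim w}\sum_\tau z(v\tau)z(w\tau)\qquad(w\neq v).
\]
The latter vanishes unless $w\in U_z\subset A'\cup B$. Since $\Gamma$ is positive semidefinite, its entries with both indices outside $Q$ have a nonnegative sum. Therefore
\begin{equation}\label{eq:lower}
\En(z)\geq\pi(Q)-\Sigma(Q,Q)-2\Sigma(Q,A'\setminus Q)-2\Sigma(Q,B).
\end{equation}
Here $\pi(Q)=k-o(k)$, and the last term is $o(k)$ by Lemma \ref{lem:pinning}. By \eqref{eq:CS}, Cauchy--Schwarz and Lemma \ref{lem:second},
\[
\Sigma(Q,A'\setminus Q)\leq\sqrt{\pi(M\setminus Q)\cdot s|Q|}=o(k).
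\]

It remains to bound $\Sigma(Q,Q)$. For a cell $\sigma$, let $T_\sigma$ be the set of $w\in Q\setminus\sigma$ that have exactly one non-neighbor in $\sigma$, and for which this non-neighbor lies in $Q$. The inequality $2|xy|\leq x^2+y^2$ and the symmetry between $v$ and $w$ give
\[
\Sigma(Q,Q)\leq\sum_\sigma z(\sigma)^2\,|T_\sigma|.
\]
Every non-edge in $\sigma\cup T_\sigma$ has both ends in $Q$, so every vertex of this set has at most $s\leq\sqrt k$ non-neighbors in it. If the set had $s_0$ or more vertices, then $\sigma$ would lie in a near-clique. By (P2) it would belong to $D$, which is impossible for a cell. Hence $|T_\sigma|\leq s_0-1-k\leq(1-\eps)k$.

Now \eqref{eq:lower} gives $\En(z)\geq\eps k-o(k)$, which contradicts Lemma \ref{lem:second}.
\end{proof}

\section{Homology and regularity}\label{sec:proofs}

\subsection{Generation by small cycles}

\begin{proof}[Proof of Theorem \ref{thm:small}]
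It suffices to obtain the bound $(2+4\eps)k$ for every sufficiently small $\eps$. Let $G_*$ be as in Section \ref{sec:ambient}. Independently of it, let $W$ contain each vertex of $V_*$ with probability $\theta=k^{-7}$.

Fix an outcome of $G_*$ satisfying (P1)--(P3), and a clique $\rho$ of $G_*$, possibly empty. Apply Theorem \ref{thm:sampling} to the pair $(X_*[N(\rho)],D[N(\rho)])$. Its boundary matrices are submatrices of those of $X_*$, so by (P3) we may take $\Lambda=C_0n_*p^k$. By Proposition \ref{prop:gap} we may take $\lambda=\gamma k$ and $m=\lfloor k^2/\sqrt{\log k}\rfloor$. Then
\[
q=O(np^k/k)=O(k^{\zeta-1}),\qquad(2q)^{m-k+1}=\exp\big(-\Omega(k^2\sqrt{\log k})\big).
\]
By (P1) every clique has fewer than $C_0k$ vertices, so $G_*$ has $e^{O(k^2)}$ cliques. Markov's inequality and a union bound show that, with probability at least $1-e^{-k^2}$ over $W$,
\begin{equation}\label{eq:vanish}
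H_{k-1}\big(X_*[W\cap N(\rho)],D[W\cap N(\rho)]\big)=0\qquad\text{for every clique }\rho.
\end{equation}

The integer $n=\theta n_*$ is the most likely value of $|W|$, so $\Prob(|W|=n)\geq1/(n_*+1)=e^{-O(k)}$. Thus (P2) and \eqref{eq:vanish} hold w.h.p. also after conditioning on $|W|=n$. Under this conditioning $X_*[W]$ is distributed as $X(n,p)$.

Let $\rho\subset W$ be a clique and let $T=W\cap N(\rho)$, so that $X_*[T]$ is the link of $\rho$ in $X_*[W]$. By \eqref{eq:vanish} and the exact sequence of the pair, every class in $\Ht_{k-1}(X_*[T])$ is represented by a cycle of $D[T]$. Distinct clusters share at most $k/2<k-1$ vertices. Hence this cycle splits uniquely into chains that lie in single clusters, and the boundaries of these chains have disjoint supports. Each of the chains is therefore a cycle, and it has at most $(2+4\eps)k$ vertices.
\end{proof}

\subsection{Octahedra}

From now on $X\sim X(n,p)$ and $k=\kappa_n+O(1)$. Then $np^k=\Theta(\sqrt k)$, so Theorem \ref{thm:small} applies with $\zeta=2/3$. Let $Z_k$ be the number of sets that induce $O_k$. Its expectation is
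\[
\mu_k=\frac{n(n-1)\cdots(n-2k+1)}{2^kk!}\,(1-p)^kp^{2k(k-1)},
\]
and Stirling's formula gives
\begin{equation}\label{eq:mu}
\mu_k^{1/k}=(1+o(1))\,p^{2(k-\kappa_n)}.
\end{equation}
We first show that the other small cycles are much rarer than octahedra.

\begin{lem}\label{lem:rare}
There is $\eps_0>0$ such that, for large $n$, the expected number of $k$-minimal sets $S$ with $2k<|S|\leq(2+\eps_0)k$ is at most $\mu_kn^{-1/2}$.
\end{lem}

\begin{proof}
Let $|S|=2k+j$ with $1\leq j\leq\eps_0k$. By Claim \ref{claim:minimal}, $S$ consists of an induced $O_{k-j}$ and $3j$ further vertices, each having at most $j+1$ non-neighbors in this octahedron. Given the octahedron, the outside vertices have this property independently, each with probability at most
\[
\binom{2k}{j+1}p^{2k-3j-1}\leq p^{1.9k}=n^{-1.9+o(1)},
\]
provided that $\eps_0$ is small. Moreover, uniformly in $1\leq i\leq k$,
\[
\frac{\mu_{i-1}}{\mu_i}=\frac{2i\,p^{-4(i-1)}}{(1-p)(n-2i+2)(n-2i+1)}\leq n^{2+o(1)}.
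\]
The expected number of such sets $S$ is therefore at most
\[
\mu_{k-j}\,n^{(-0.9+o(1))3j}\leq\mu_k\,n^{(-0.7+o(1))j}.
\]
Summing over $j\geq1$ completes the proof.
\end{proof}

Two second moment estimates are also needed. The first is of the kind used in \cite{EM94,Cl01}.

\begin{claim}\label{claim:variance}
For large $n$, $\Prob(Z_k\leq\mu_k/2)\leq8/\mu_k+o(1)$.
\end{claim}

\begin{claim}\label{claim:maximal}
There is $c>0$ such that the following holds for large $n$. Given that a fixed set induces $O_k$, with probability at least $1-e^{-ck}$ one of its cliques of size $k$ is a maximal face of $X$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We first show that for every sequence $k=\kappa_n+O(1)$,
\begin{equation}\label{eq:nogap}
\Prob\big(\nu(X)<k\leq\reg(X)\big)\to0.
\end{equation}
For those $n$ with $\mu_k>k$, this follows from Claim \ref{claim:variance}. So assume that $\mu_k\leq k$.

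Suppose that $\nu(X)<k\leq\reg(X)$, and that the conclusion of Theorem \ref{thm:small} holds with $\eps=\eps_0$. By Claims \ref{claim:minimal} and \ref{claim:links}, the link of some, possibly empty, face has nonzero homology in degree $k-1$. This link contains a cycle with at most $(2+\eps_0)k$ vertices which is not a boundary in it. The cycle is then not a boundary in the complex induced on its own vertices, so these vertices contain a $k$-minimal set. Since $\nu(X)<k$, Claim \ref{claim:minimal} shows that this set has more than $2k$ elements. By Lemma \ref{lem:rare}, such a set exists with probability at most $kn^{-1/2}$. This proves \eqref{eq:nogap}.

By \eqref{eq:mu}, we have $\mu_k\to\infty$ for $k=\lfloor\kappa_n-\eps\rfloor$ and $\mu_k\to0$ for $k=\lfloor\kappa_n+\eps\rfloor+1$. Claim \ref{claim:variance} and Markov's inequality show that w.h.p.
\[
\lfloor\kappa_n-\eps\rfloor\leq\nu(X)\leq\lfloor\kappa_n+\eps\rfloor.
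\]
Applying \eqref{eq:nogap} to the boundedly many possible values of $\nu(X)+1$ gives $\reg(X)\leq\nu(X)$ w.h.p. The reverse inequality always holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The homology in degrees at least $\nu(X)$ vanishes w.h.p. by Theorem \ref{thm:reg}. For the remaining assertion we use an observation of Kahle \cite{Kah09}: a cycle which involves a maximal face is not a boundary.

Let $k=\kappa_n+O(1)$, and let $Z_k'$ count the induced copies of $O_k$ that contain no maximal face of size $k$. By Claim \ref{claim:maximal}, $\E Z_k'\leq e^{-ck}\mu_k$. If $\mu_k\leq k$, then w.h.p. $Z_k'=0$. If $\mu_k>k$, then w.h.p. $Z_k'<\mu_k/2<Z_k$, by Markov's inequality and Claim \ref{claim:variance}. In both cases, w.h.p. $Z_k>0$ implies $Z_k>Z_k'$, and hence $\Ht_{k-1}(X)\neq0$. It remains to apply this to the boundedly many likely values $k$ of $\nu(X)$.
\end{proof}

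\appendix

\section{Appendix}

\begin{proof}[Proof of Claim \ref{claim:links}]
We use induction on $|V\setminus S|$, for all graphs at once. If $S=V$, take $\rho=\emptyset$. Otherwise choose $v\notin S$. By \eqref{eq:MV} for the set $S\cup v$, one of $\Ht_i(X[S\cup v])$ and $\Ht_i(X[S\cap N(v)])$ is nonzero. In the first case apply the induction hypothesis to $S\cup v$. In the second, apply it to $S\cap N(v)$ in the graph induced on $N(v)$, and add $v$ to the resulting clique.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:minimal}]
Let $S$ be $k$-minimal with $k\geq1$. Then $S$ is non-empty and $X[S]$ is not a cone, so every vertex of $S$ has a non-neighbor in $S$. By \eqref{eq:MV}, for each $v\in S$ the set $S\cap N(v)$ contains a $(k-1)$-minimal set. Descending from $k=\reg(X)$ proves the first assertion.

The only $0$-minimal set is empty, so induction gives $|S|\geq2k$. In particular $|S\cap N(v)|\geq2k-2$, which proves (1).

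We prove (2) by induction on $k$, the case $k=0$ being trivial. If every vertex of $S$ has exactly one non-neighbor in $S$, then $S$ induces an octahedron with at least $2k$ vertices. Otherwise some $v$ has at least two non-neighbors. Then $S\cap N(v)$ contains a $(k-1)$-minimal set of size at most $2(k-1)+(j-1)$, and so $\nu(X[S])\geq(k-1)-(j-1)=k-j$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:gram}]
For $a\in\mathbb R^V$, let $\iota_a$ be the adjoint of exterior multiplication by $a$ on the full exterior algebra. Projections do not increase norms, so
\[
0\leq a^T\Gamma_za=\Big\|\sum_va_v\partial_vz\Big\|^2+\Big\|\sum_va_v\delta_vz\Big\|^2\leq\|\iota_az\|^2+\|a\wedge z\|^2=|a|^2.
\]
This bounds the eigenvalues. Consequently $\sum_vr_z(v)^2=\one^T\Gamma_z^2\one\leq\one^T\Gamma_z\one=\En(z)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:weighted}]
Let $t=\lceil C_0k\rceil$. If $|V_*|<t$, the claim follows from Cauchy--Schwarz. Otherwise let $a_0$ be the $t$-th largest value of $a$, and put $a'=\min(a,a_0)$. Then $\sum_v(a(v)-a'(v))\leq(t\sum_va(v)^2)^{1/2}$. The level sets $\{a'\geq x\}$ for $0<x\leq a_0$ are nested, and each has at least $t$ elements. Integrating (P1) over pairs of levels gives
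\[
c_0\Big(\sum_va'(v)\Big)^2\leq\sum_{v\nsim w}a'(v)a'(w)\leq\sum_{v\nsim w}a(v)a(w).
\]
The claim follows from $(x+y)^2\leq2x^2+2y^2$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:variance}]
Condition on the graph induced on a set $S$ being a given copy of $O_k$. We bound the expected number of sets $S'$ that induce $O_k$, according to $i=|S\cap S'|$. The sets with $i\leq1$ contribute at most $\mu_k$, by independence, and $S'=S$ contributes one.

Let $2\leq i\leq3k/2$. The proportion of sets of size $2k$ with this overlap is at most $(4k^2/n)^i$. The given graph on $S\cap S'$ has probability at least $p^{\binom i2}(1-p)^i$. The contribution is therefore at most
\[
\mu_k\Big(\frac{4k^2p^{-3k/4}}{(1-p)n}\Big)^i=\mu_k\,n^{(-1/4+o(1))i}.
\]
Let $i=2k-t$ with $1\leq t\leq k/2$. Each of the $t$ vertices of $S'\setminus S$ has at most one non-neighbor in $S\cap S'$. The contribution is at most
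\[
\big(2k\cdot n\cdot2k\,p^{3k/2-1}\big)^t=n^{(-1/2+o(1))t}.
\]
Summing gives $\operatorname{Var}Z_k\leq2\mu_k+o(\mu_k^2)$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:maximal}]
The cliques of size $k$ in the octahedron correspond to the points of $\{0,1\}^k$. By Hoeffding's inequality, a Hamming ball of radius $k/3$ has at most $2^ke^{-k/18}$ points. We can thus greedily choose at least $e^{k/18}$ of these cliques so that the union of any two has at least $4k/3$ vertices. None of them has a common neighbor inside the octahedron.

Let $L$ count the chosen cliques that are maximal faces. Each is maximal with probability $\xi=(1-p^k)^{n-2k}=e^{-O(\sqrt k)}$. Two of them are both maximal with probability at most
\[
\big(1-2p^k+p^{4k/3}\big)^{n-2k}\leq\xi^2\big(1+O(np^{4k/3})\big).
\]
By Chebyshev's inequality,
\[
\Prob(L=0)\leq\frac1{\E L}+O(np^{4k/3})\leq e^{-k/18+O(\sqrt k)}+O\big(\sqrt k\,p^{k/3}\big),
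\]
which is at most $e^{-ck}$ for a suitable $c>0$.
\end{proof}

\end{document}
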